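\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\UU}{\mathcal U}
\newcommand{\Rot}{\mathcal R}
\newcommand{\ii}{\mathrm i}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{\bfseries Doubly critical mixed-order quasilinear equations: infinitely many solutions for every positive parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation
\[
\Delta_q^2u-\Delta_pu=\lambda\frac{|u|^{r-2}u}{|x|^\sigma}+|u|^{p^*-2}u+|u|^{q^{**}-2}u\quad\text{in }\R^N,
\]
where $1<q<N/2$, $1<p<q^*$, $p<\sigma<2q$, and $r$ is the exponent for which the weighted term scales like the operator. Gloss, Marinho, Perera and Ribeiro found finitely many solutions when $q<p^*$, $p\ne q$, and $\lambda$ lies slightly below a nonlinear eigenvalue. We prove that for $N\ge4$ there are infinitely many sign-changing solutions, of unbounded energy, for every $\lambda>0$ and in the whole range of exponents. The same holds without the $p^*$-critical term, and in that case the condition $\lambda>0$ is also necessary. For $N=3$ we reach the same conclusion in two explicit ranges of exponents. The proof combines a two-parameter scaling with a local minimization among equivariant functions.
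\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the equation
\begin{equation}\label{eq}
\Delta_q^2u-\Delta_pu=\lambda\frac{|u|^{r-2}u}{|x|^\sigma}+\tau|u|^{p^*-2}u+|u|^{q^{**}-2}u\quad\text{in }\R^N.
\end{equation}
Here $\Delta_q^2u=\Delta(|\Delta u|^{q-2}\Delta u)$, $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$, $\lambda\in\R$ and $\tau\in\{0,1\}$. We write $d^*=Nd/(N-d)$ and $q^{**}=Nq/(N-2q)$. Our standing assumptions are
\begin{equation}\label{hyp}
1<q<\frac N2,\qquad 1<p<q^*,\qquad p<\sigma<2q,\qquad r=\frac{pq+\sigma(q-p)}{2q-p}.
\end{equation}

\medskip

The model for \eqref{eq} is the problem $-\Delta u=\lambda u+|u|^{2^*-2}u$ of Brezis and Nirenberg \cite{BN} in a bounded domain. Cerami, Fortunato and Struwe \cite{CFS} solved it for $\lambda$ in a left neighborhood of each eigenvalue. Fortunato and Jannelli \cite{FJ} found infinitely many solutions for every $\lambda>0$ in rotationally symmetric domains of dimension $N\ge4$, by working in symmetry classes whose first eigenvalue is large. Dimension three is much harder, and the corresponding result in the ball is a recent theorem of Sun, Wei and Yang \cite{SWY}. For operators that are not homogeneous but have a scaling, Mercuri and Perera \cite{MP} developed a spectral theory and an analogue of the result of \cite{CFS}. Hajaiej and Perera \cite{HP} have since treated parameters at and between the eigenvalues in that framework, and they obtain one nontrivial solution of a critical Schr\"odinger--Poisson--Slater equation.

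\medskip

Equation \eqref{eq} was introduced by Gloss, Marinho, Perera and Ribeiro \cite{GMPR}. For $p\ne q$ they construct eigenvalues $\lambda_k\nearrow\infty$ of the problem without critical terms. They prove that, if $\lambda_k=\dots=\lambda_{k+m-1}<\lambda_{k+m}$, then \eqref{eq} has $m$ pairs of solutions of positive energy for $\lambda$ in some interval $(\lambda_k-\delta_k,\lambda_k)$. This is done for $\tau=1$ when $q<p^*$ \cite[Theorem 1.1]{GMPR} and for $\tau=0$ when $q>p^*$ \cite[Theorem 1.2]{GMPR}. They do not expect the doubly critical statement to extend to $q>p^*$. We know of no other existence result for \eqref{eq} in this generality.

\medskip

We show that for $N\ge4$ none of these restrictions is needed, and that the number of solutions is infinite. Let $\W=D^{1,p}(\R^N)\cap D^{2,q}(\R^N)$ and
\[
\Phi(u)=\int_{\R^N}\Big(\frac{|\Delta u|^q}{q}+\frac{|\nabla u|^p}{p}-\frac\lambda r\frac{|u|^r}{|x|^\sigma}-\tau\frac{|u|^{p^*}}{p^*}-\frac{|u|^{q^{**}}}{q^{**}}\Big)dx .
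\]
A weak solution of \eqref{eq} is a function $u\in\W$ with $\Phi'(u)v=0$ for all $v\in C_c^\infty(\R^N)$.

\begin{theorem}\label{thm:main}
Let $N\ge4$ and $\tau\in\{0,1\}$, and assume \eqref{hyp}. Then, for every $\lambda>0$, equation \eqref{eq} has a sequence $(u_k)$ of nonradial sign-changing weak solutions such that
\[
\Phi(u_k)\to+\infty\qquad\text{and}\qquad\|\nabla u_k\|_p\to0 .
\]
\end{theorem}

The theorem includes the cases $p=q$ and $q=p^*$. The inequality $q\ge p^*$ forces $N\ge4$, so this regime is covered in every dimension in which it occurs. In dimension three our result is partial.

\begin{theorem}\label{thm:three}
Let $N=3$, assume \eqref{hyp}, and suppose that one of the following holds:
\begin{itemize}
\item[\rm(a)] $\tau\in\{0,1\}$ and $\displaystyle 3(q-1)+\frac{2q-\sigma}{\sigma-p}\,(2p-3)_+<\min\{1,q^{**}-3\}$;
\item[\rm(b)] $\tau=1$ and $\displaystyle\frac{\sigma(2q-p)}{2q-\sigma}<\frac{3-p}{p-1}$.
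\end{itemize}
Then, for every $\lambda>0$, equation \eqref{eq} has a sequence $(u_k)$ of nonradial sign-changing weak solutions with $\Phi(u_k)\to+\infty$. One can take $\|\nabla u_k\|_p\to0$ in case {\rm(a)}, and $\|\Delta u_k\|_q\to0$ in case {\rm(b)}.
\end{theorem}

Condition (a) holds for every $\sigma\in(p,2q)$ if $q<4/3$ and $p\le3/2$. It holds for $\sigma$ near $2q$ whenever $q<4/3$. Condition (b) holds for $\sigma$ near $p$ whenever $p<\sqrt3$. We do not know whether the conclusion remains true for the other three-dimensional exponents.

The Pohozaev identity of \cite{GMPR} shows that the range $\lambda>0$ in Theorem \ref{thm:main} is optimal.

\begin{corollary}\label{cor:sharp}
Assume \eqref{hyp}. Suppose that $N\ge4$, or that $N=3$ and {\rm(a)} holds.
\begin{itemize}
\item[\rm(i)] For $\tau=0$, equation \eqref{eq} has a nontrivial weak solution if and only if $\lambda>0$.
\item[\rm(ii)] For $\tau=1$, it has nontrivial weak solutions with arbitrarily small $\|\nabla u\|_p$ if and only if $\lambda>0$.
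\end{itemize}
\end{corollary}

The scaling used in \cite{GMPR} multiplies $\|\nabla u\|_p^p$ and $\|\Delta u\|_q^q$ by the same factor. Since $p\ne q^*$, these two integrals can in fact be rescaled independently, and each critical term follows its own principal term. For Theorem \ref{thm:main} we maximize $\Phi$ along the scaling that fixes $\|\nabla u\|_p$. We then minimize the result over the functions for which $\|\nabla u\|_p$ is small. On this set the $p^*$-critical term causes no loss of compactness, and no relation between $q$ and $p^*$ is required.

As in \cite{FJ}, we work with functions that change sign under a rotation by $\pi/k$. For these the constants in the Hardy and Rellich inequalities are small, which keeps the minimizer away from the constraint. (For improvements of these inequalities under other antisymmetry conditions, see \cite{K}.) When $N\ge4$ we also impose invariance under a circle action, following Clapp, Faya and Salda\~na \cite{CFSa} and Clapp and Vicente-Ben\'itez \cite{CV}. The equivariant second-order Sobolev constant is then attained, by a theorem of Clapp and Salda\~na \cite{CS}. We prove that for large $k$ its extremals decay fast enough to lie in $D^{1,p}(\R^N)$. They can therefore be used as test functions without truncation, and this is why Theorem \ref{thm:main} has no condition on the exponents.

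\medskip

Section \ref{sec:emb} contains the embeddings and the symmetry classes. In Section \ref{sec:scal} we describe the scaling and set up the minimization problem, which is solved in Section \ref{sec:cc}. Theorems \ref{thm:main} and \ref{thm:three} are proved in Sections \ref{sec:four} and \ref{sec:three}, and Corollary \ref{cor:sharp} in Section \ref{sec:poh}.

\section{Sobolev embeddings and symmetries}\label{sec:emb}

In Sections \ref{sec:emb}--\ref{sec:three} the number $\lambda>0$ is fixed. Integrals are over $\R^N$ unless a domain is shown. Unless stated otherwise, $C$ denotes positive constants that depend only on $N,p,q,\sigma$. The space $\W$ is reflexive with the norm $\|u\|=\|\nabla u\|_p+\|\Delta u\|_q$. We use the Hardy inequality $\|u/|x|\|_p\le C\|\nabla u\|_p$. We also use the Sobolev, Hardy, Rellich and Calder\'on--Zygmund inequalities in the form
\begin{equation}\label{classical}
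\|u\|_{q^{**}}+\|\nabla u\|_{q^*}+\Big\|\frac u{|x|}\Big\|_{q^*}+\Big\|\frac u{|x|^2}\Big\|_q+\|D^2u\|_q\le C\|\Delta u\|_q,\qquad u\in D^{2,q}(\R^N).
\end{equation}
Put
\[
\theta_1=\frac{2q-\sigma}{2q-p},\qquad\theta_2=\frac{\sigma-p}{2q-p}.
\]
By \eqref{hyp}, these numbers are positive and
\begin{equation}\label{theta}
\theta_1+\theta_2=1,\qquad r=\theta_1p+\theta_2q,\qquad\sigma=\theta_1p+2\theta_2q .
\end{equation}
H\"older's inequality therefore gives, for every measurable set $\Omega$,
\begin{equation}\label{holder}
\int_\Omega\frac{|u|^r}{|x|^\sigma}\le\Big(\int_\Omega\frac{|u|^p}{|x|^p}\Big)^{\theta_1}\Big(\int_\Omega\frac{|u|^q}{|x|^{2q}}\Big)^{\theta_2}.
\end{equation}

The next lemma is \cite[Corollary 2.5]{GMPR} when $p\ne q$ and $q\ne p^*$. We give a proof that covers all cases.

\begin{lemma}\label{lem:compact}
The embedding $\W\hookrightarrow L^r(\R^N,|x|^{-\sigma}dx)$ is compact.
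\end{lemma}

\begin{proof}
Let $\|u\|\le1$. Both integrals on the right of \eqref{holder} are bounded by $C$. If $\Omega$ is the ball $B_\epsilon$, the first one is at most $C\epsilon^{N(1-p/q^*)}$, by H\"older's inequality and \eqref{classical}. Next fix $d$ with $\max\{p^*,q\}<d<q^{**}$. Then $\|u\|_d\le C$ and $2qd/(d-q)>N$, so
\[
\int_{|x|>R}\frac{|u|^q}{|x|^{2q}}\le C\Big(\int_{|x|>R}|x|^{-2qd/(d-q)}\Big)^{1-q/d}\to0\quad\text{as }R\to\infty .
\]
On $B_R\setminus B_\epsilon$ the Rellich--Kondrachov theorem applies, because $r<q^{**}$.
\end{proof}

We treat the two orders of differentiation together. Set
\begin{align*}
p_1&=p,& m_1&=p^*/p,&\tau_1&=\tau,& A_1(u)&=\textstyle\int|\nabla u|^p,& L_1(u)&=\textstyle\int|u|^{p^*},\\
p_2&=q,& m_2&=q^{**}/q,&\tau_2&=1,& A_2(u)&=\textstyle\int|\Delta u|^q,& L_2(u)&=\textstyle\int|u|^{q^{**}}.
\end{align*}
Then $\Phi=E_1+E_2-J$, where
\[
E_i=\frac1{p_i}\Big(A_i-\frac{\tau_i}{m_i}L_i\Big),\qquad J(u)=\frac\lambda r\int\frac{|u|^r}{|x|^\sigma}.
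\]
All these functionals are of class $C^1$ on $\W$. Note that $(1-1/m_i)/p_i=i/N$. For $u\ne0$ we define the Sobolev quotients
\[
Q_i(u)=\Big(\frac{A_i(u)^{m_i}}{L_i(u)}\Big)^{1/(m_i-1)},
\]
and we let $s_i>0$ be the infimum of $Q_i$ over $D^{i,p_i}(\R^N)\setminus\{0\}$.

\subsection{Equivariant functions}

Let $z=x_1+\ii x_2$. Denote by $\Rot_t$ the rotation of $\R^N$ that multiplies $z$ by $e^{\ii t}$ and fixes the other coordinates. For an integer $k\ge2$ we define a compact group $G_k\subset O(N)$ and a polynomial $P_k$ as follows.
\begin{itemize}
\item If $N\ge4$, write $x=(z,\zeta,y)\in\mathbb C\times\mathbb C\times\R^{N-4}$. The group $G_k$ is generated by $\Rot_{\pi/k}$ and the maps $x\mapsto(e^{\ii t}z,e^{\ii t}\zeta,y)$, $t\in\R$. We set $P_k(x)=\operatorname{Im}\big((z\bar\zeta)^k\big)$.
\item If $N=3$, write $x=(z,y)\in\mathbb C\times\R$. The group $G_k$ is generated by $\Rot_{\pi/k}$ and $x\mapsto(\bar z,y)$. We set $P_k(x)=\operatorname{Im}(z^k)$.
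\end{itemize}
In both cases the relation $P_k\circ g=\phi_k(g)P_k$ defines a continuous homomorphism $\phi_k:G_k\to\{\pm1\}$. We call $u$ \emph{$k$-equivariant} if $u\circ g=\phi_k(g)u$ for all $g\in G_k$. Such a function satisfies $u\circ\Rot_{\pi/k}=-u$, so it is nonradial and changes sign unless it is zero. Let $X_k$ be the closed subspace of $k$-equivariant functions in $\W$. It contains the product of $P_k$ with any radial test function.

For $v\in C_c^\infty(\R^N)$, the Haar average $\bar v=\int_{G_k}\phi_k(g)\,v\circ g\,dg$ is a $k$-equivariant test function. A change of variables gives $\Phi'(u)v=\Phi'(u)\bar v$ for $u\in X_k$. Hence critical points of $\Phi|_{X_k}$ are weak solutions of \eqref{eq}. We put
\[
s_{i,k}=\inf_{X_k\setminus\{0\}}Q_i\ \ge s_i,
\]
so that
\begin{equation}\label{sob}
L_i(u)\le s_{i,k}\big(A_i(u)/s_{i,k}\big)^{m_i},\qquad u\in X_k .
\end{equation}

\begin{lemma}\label{lem:angular}
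Let $u\in W^{2,1}_{\rm loc}(\R^N)$ be $k$-equivariant and let $1\le d<\infty$. If $\omega\ge0$ is measurable and invariant under all $\Rot_t$, then
\[
\|\omega u\|_d\le\frac\pi k\big\|\omega|z|\nabla u\big\|_d,\qquad\|\omega\nabla u\|_d\le\frac\pi k\big\|\omega|z|D^2u\big\|_d .
\]
\end{lemma}

\begin{proof}
We have $\nabla u(\Rot_{\pi/k}x)=-\Rot_{\pi/k}\nabla u(x)$. Since $k\ge2$, we also have $|\xi+\Rot_{\pi/k}\xi|\ge|\xi|$ for all $\xi\in\R^N$. Thus both $v=u$ and $v=\nabla u$ satisfy
\[
|v(x)|\le|v(x)-v(\Rot_{\pi/k}x)|\le|z|\int_0^{\pi/k}|\nabla v(\Rot_tx)|\,dt\quad\text{for a.e. }x .
\]
Multiply by $\omega$ and apply Minkowski's integral inequality.
\end{proof}

\begin{corollary}\label{cor:small}
There is a constant $C_*=C_*(N,p,q,\sigma)$ such that, with $\varepsilon_k=C_*\lambda k^{-\sigma}$,
\[
J(u)\le\varepsilon_kA_1(u)^{\theta_1}A_2(u)^{\theta_2}\qquad\text{for all }u\in X_k .
\]
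\end{corollary}

\begin{proof}
Lemma \ref{lem:angular} gives $\|u/|x|\|_p\le(\pi/k)\|\nabla u\|_p$ and $\|u/|x|^2\|_q\le(\pi/k)^2\|D^2u\|_q$. Now use \eqref{classical}, \eqref{theta} and \eqref{holder}.
\end{proof}

\section{A two-parameter scaling}\label{sec:scal}

\begin{lemma}\label{lem:scaling}
Given $t_1,t_2>0$, there are unique $\alpha,\beta>0$ such that the map $Tu=\alpha u(\beta\,\cdot)$ satisfies
\[
A_i(Tu)=t_iA_i(u),\qquad L_i(Tu)=t_i^{m_i}L_i(u),\qquad J(Tu)=t_1^{\theta_1}t_2^{\theta_2}J(u)
\]
for $i=1,2$ and all $u\in\W$.
\end{lemma}

\begin{proof}
The conditions on $A_1$ and $A_2$ read $\alpha^p\beta^{p-N}=t_1$ and $\alpha^q\beta^{2q-N}=t_2$. This is a linear system for $(\log\alpha,\log\beta)$ with determinant $(N-q)(q^*-p)\ne0$. For its solution, $\alpha^{p_im_i}\beta^{-N}=t_i^{m_i}$. By \eqref{theta}, also $\alpha^r\beta^{\sigma-N}=t_1^{\theta_1}t_2^{\theta_2}$.
\end{proof}

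These maps preserve $X_k$. They leave unchanged $Q_1$, $Q_2$ and the quotient
\[
K(u)=\frac{J(u)}{A_1(u)^{\theta_1}A_2(u)^{\theta_2}}>0 .
\]

For the rest of this section, fix $k\ge2$ and indices $\{i,j\}=\{1,2\}$ with $\tau_i=1$. Assume that
\begin{equation}\tag{$H_1$}\label{H1}
\eta_{i,k}:=(N\varepsilon_k)^{1/\theta_i}s_{i,k}<\delta:=\min\{s_1,s_2\}.
\end{equation}
We abbreviate $s=s_{i,k}$ and $\eta=\eta_{i,k}$. Since $s\ge\delta$, condition \eqref{H1} implies $N\varepsilon_k<1$. Let $u_t$ be the image of $u$ under the scaling with $t_i=t$ and $t_j=1$. Then
\begin{equation}\label{fiber}
f_u(t):=\Phi(u_t)=\frac1{p_i}\Big(tA_i(u)-\frac{t^{m_i}}{m_i}L_i(u)\Big)-t^{\theta_i}J(u)+E_j(u).
\end{equation}
We define
\[
\UU=\{u\in X_k\setminus\{0\}:A_j(u)\le\delta\},\qquad M(u)=\sup_{t>0}f_u(t),\qquad c=\inf_{\UU}M .
\]
Both $\UU$ and $M$ are invariant under $u\mapsto u_t$. By \eqref{sob}, $L_j\le A_j$ on $\UU$, and therefore
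\begin{equation}\label{Ej}
\frac1NA_j(u)\le E_j(u)\le A_j(u),\qquad u\in\UU .
\end{equation}

\begin{lemma}\label{lem:fiber}
Assume \eqref{H1} and let $u\in\UU$. Then:
\begin{itemize}
\item[\rm(i)] $N\,M(u)\ge is+A_j(u)-\eta^{\theta_i}A_j(u)^{\theta_j}$;
\item[\rm(ii)] there is exactly one $t(u)>0$ with $f_u'(t(u))=0$ and $f_u''(t(u))<0$, and $M(u)=f_u(t(u))$;
\item[\rm(iii)] $f_u\ge0$ on $(0,t(u)]$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{sob} and Corollary \ref{cor:small},
\begin{equation}\label{lower}
f_u\big(s/A_i(u)\big)\ge\frac{is}N-\varepsilon_ks^{\theta_i}A_j(u)^{\theta_j}+E_j(u).
\end{equation}
Since $N\varepsilon_ks^{\theta_i}=\eta^{\theta_i}$, this and \eqref{Ej} give (i).

Because $A_j(u)\le s$ and $N\varepsilon_k<1$, the right side of \eqref{lower} exceeds $E_j(u)=f_u(0^+)$. In particular $f_u'$ is positive somewhere. Now
\[
p_if_u'(t)=A_i(u)-t^{m_i-1}L_i(u)-p_i\theta_it^{\theta_i-1}J(u)
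\]
is a strictly concave function of $\log t$ that tends to $-\infty$ at both ends. So it has exactly two zeros, and both are simple. The larger one is the only local maximum of $f_u$. It is the global maximum, because $M(u)>f_u(0^+)$. This proves (ii).

For $t\le t(u)$, the equation $f_u'(t(u))=0$ gives $t^{m_i-1}L_i(u)\le A_i(u)$. Hence
\[
f_u(t)\ge\frac1N\big(tA_i(u)+A_j(u)\big)-\varepsilon_k\big(tA_i(u)\big)^{\theta_i}A_j(u)^{\theta_j}\ge0 .\qedhere
\]
\end{proof}

The compactness threshold will be $is/N$. The following condition places $c$ below it:
\begin{equation}\tag{$H_2$}\label{H2}
\text{there are }w_n\in X_k\setminus\{0\}\text{ such that }\quad\frac{Q_i(w_n)-s_{i,k}}{K(w_n)^{1/\theta_i}}\to0 .
\end{equation}
It holds, with a constant sequence, if $s_{i,k}$ is attained in $X_k$.

\begin{lemma}\label{lem:strict}
If \eqref{H1} and \eqref{H2} hold, then $c<is/N$.
\end{lemma}

\begin{proof}
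Let $t_0=s/(2N)$ and $\rho_n=t_0(K(w_n)/2)^{1/\theta_i}$. Since $K(w_n)\le\varepsilon_k<1$, we have $\rho_n<t_0$ and $\rho_n\le\eta<\delta$. By Lemma \ref{lem:scaling} we may assume that $A_i(w_n)=1$ and $A_j(w_n)=\rho_n$. Then $w_n\in\UU$, $E_j(w_n)\le\rho_n$, and
\[
t_0^{\theta_i}J(w_n)=t_0^{\theta_i}K(w_n)\rho_n^{\theta_j}=2\rho_n .
\]
For $t\le t_0$ we get $f_{w_n}(t)\le t_0+\rho_n<s/N$. The first term on the right of \eqref{fiber} has maximum $iQ_i(u)/N$. So for $t\ge t_0$,
\[
f_{w_n}(t)\le\frac iNQ_i(w_n)-2\rho_n+\rho_n=\frac{is}N-\rho_n+o(\rho_n).
\]
Thus $M(w_n)<is/N$ for large $n$.
\end{proof}

\section{Concentration--compactness and local minimizers}\label{sec:cc}

We will work with minimizing sequences, for which $\Delta u_n$ is not known to converge almost everywhere. The next lemma does not need such convergence.

\begin{lemma}\label{lem:split}
Let $u_n\rightharpoonup u$ in $X_k$ and $l\in\{1,2\}$. Suppose that $A_l(u_n)\to A_l(u)+a_l$ and $L_l(u_n)\to L_l(u)+b_l$. Then
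\[
a_l\ge0\qquad\text{and}\qquad0\le b_l\le s_{l,k}(a_l/s_{l,k})^{m_l}.
\]
\end{lemma}

\begin{proof}
Weak lower semicontinuity gives $a_l\ge0$. Put $v_n=u_n-u\in X_k$. Then $v_n\to0$ in $W^{1,d}_{\rm loc}(\R^N)$ for every $d<q^*$. Along a subsequence, $v_n\to0$ and $\nabla v_n\to0$ almost everywhere. The Brezis--Lieb lemma \cite{BL} gives $L_l(v_n)\to b_l$. For $l=1$ it also gives $A_1(v_n)\to a_1$, and the claim follows from \eqref{sob}.

Let $l=2$. We may assume that $|v_n|^{q^{**}}dx$ converges vaguely to a finite measure $\nu$, which is $G_k$-invariant. By the lemma of Lions \cite[Lemma I.1]{L}, applied to the products of $v_n$ with cutoff functions, $\nu$ is purely atomic. Fix $\epsilon>0$, and let $F$ be the set of atoms whose mass exceeds a small positive number. Then $F$ is finite and $G_k$-invariant, and we can arrange that $\nu(\R^N\setminus F)<\epsilon$.

Take a smooth function $\psi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set
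\[
\chi(x)=1-\psi(|x|/R)+\sum_{\xi\in F}\psi(R|x-\xi|).
\]
This function is $G_k$-invariant, so $\chi v_n\in X_k$. We fix $R$ so large that $0\le\chi\le1$, $\chi=1$ on $F$, and $\int\chi^q|\Delta u|^q<\epsilon$. Since $1-\chi$ has compact support,
\[
\lim_nL_2(\chi v_n)=b_2-\int(1-\chi^{q^{**}})\,d\nu\ge b_2-\epsilon .
\]
By weak lower semicontinuity,
\[
\limsup_n\int\chi^q|\Delta u_n|^q\le A_2(u)+a_2-\int(1-\chi^q)|\Delta u|^q\le a_2+\epsilon .
\]
Moreover $\Delta(\chi v_n)-\chi\Delta v_n\to0$ in $L^q(\R^N)$. Hence
\[
\limsup_n\|\Delta(\chi v_n)\|_q\le(a_2+\epsilon)^{1/q}+\epsilon^{1/q}.
\]
Apply \eqref{sob} to $\chi v_n$, and let $n\to\infty$ and then $\epsilon\to0$.
\end{proof}

\begin{proposition}\label{prop}
Let $k\ge2$ and $\{i,j\}=\{1,2\}$ with $\tau_i=1$. If \eqref{H1} and \eqref{H2} hold, then \eqref{eq} has a weak solution $u\in X_k\setminus\{0\}$ such that
\[
A_j(u)<\eta_{i,k}\qquad\text{and}\qquad\frac{is_{i,k}-\eta_{i,k}}N\le\Phi(u)<\frac{is_{i,k}}N .
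\]
\end{proposition}

\begin{proof}
We use the notation of Section \ref{sec:scal}. By Lemmas \ref{lem:fiber}(i) and \ref{lem:strict}, $-\infty<c<is/N$.

\medskip\noindent\textbf{Step 1:} The infimum $c$ is attained.

\smallskip\noindent
Take $u_n\in\UU$ with $M(u_n)\to c$, rescaled so that $A_i(u_n)=1$. This sequence is bounded in $\W$. Along a subsequence, $u_n\rightharpoonup u$ in $X_k$ and the limits in Lemma \ref{lem:split} exist for $l=1,2$. We have $A_j(u)+a_j\le\delta\le s_{j,k}$. So $b_j\le a_j$, and therefore $\lim_nE_j(u_n)\ge E_j(u)$. By Lemma \ref{lem:compact}, $J(u_n)\to J(u)$. Letting $n\to\infty$ in $f_{u_n}(t)\le M(u_n)$, we obtain
\begin{equation}\label{limit}
f_u(t)+g(t)\le c\quad\text{for all }t>0,\qquad\text{where }\ g(t)=\frac1{p_i}\Big(ta_i-\frac{t^{m_i}}{m_i}b_i\Big).
\end{equation}

If $a_i=0$, then $b_i=0$ and $A_i(u)=1$. So $u\in\UU$ and $M(u)\le c$.

If $a_i>0$, put $t_*=s/a_i$. For $t\le t_*$, Lemma \ref{lem:split} gives $t^{m_i}b_i\le s(ta_i/s)^{m_i}\le ta_i$. Hence $g(t)\ge ita_i/N$ on $(0,t_*]$. In particular $g(t_*)\ge is/N>c$, so $f_u(t_*)<0$ by \eqref{limit}. It follows that $u\ne0$. Thus $u\in\UU$, and $t(u)<t_*$ by Lemma \ref{lem:fiber}(iii). But then \eqref{limit} gives $M(u)\le c-g(t(u))<c$, which is impossible.

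Therefore $a_i=0$ and $u$ is a minimizer. After rescaling we may assume that $t(u)=1$, so that $\Phi(u)=c$.

\medskip\noindent\textbf{Step 2:} The constraint is not active.

\smallskip\noindent
Since $Nc<is$, Lemma \ref{lem:fiber}(i) gives $A_j(u)<\eta^{\theta_i}A_j(u)^{\theta_j}$. This means that $A_j(u)<\eta<\delta$. The same lemma then yields $Nc\ge is-\eta$.

\medskip\noindent\textbf{Step 3:} The minimizer is a solution.

\smallskip\noindent
By Step 2, $u$ is an interior point of $\UU$ in $X_k$. By \eqref{fiber}, the functions $f_w(t)$ and $f_w'(t)$ are of class $C^1$ in $(w,t)\in X_k\times(0,\infty)$. Lemma \ref{lem:fiber}(ii) and the implicit function theorem show that $w\mapsto t(w)$ is $C^1$ near $u$. So $M(w)=f_w(t(w))$ is differentiable at $u$. Since $f_u'(1)=0$ and $f_w(1)=\Phi(w)$, we get
\[
0=M'(u)v=\Phi'(u)v\qquad\text{for all }v\in X_k .
\]
Thus $u$ is a critical point of $\Phi|_{X_k}$, and hence a weak solution.
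\end{proof}

\section{Dimensions four and higher}\label{sec:four}

In this section $N\ge4$, and we verify \eqref{H1} and \eqref{H2} for $i=2$ and large $k$.

\begin{lemma}\label{lem:growth}
We have $C^{-1}k^{1/2}\le s_{2,k}\le Ck^2$ for all $k\ge2$.
\end{lemma}

\begin{proof}
Note that $Q_2(u)=(\|\Delta u\|_q/\|u\|_{q^{**}})^{N/2}$. For the upper bound, fix a nonzero smooth function $\psi$ with compact support in the unit ball of $\R^{N-2}$. Put
\[
u(z,\zeta,y)=\sin\big(k(\arg z-\arg\zeta)\big)\,\psi\big(k(|z|-1),k(|\zeta|-1),ky\big).
\]
Then $u\in X_k$ and $|\Delta u|\le Ck^2$. The support of $u$ has measure at most $Ck^{2-N}$, and $L_2(u)\ge C^{-1}k^{2-N}$. Since $1/q-1/q^{**}=2/N$, we obtain
\[
\|\Delta u\|_q/\|u\|_{q^{**}}\le Ck^{2+2(2-N)/N}=Ck^{4/N}.
\]

For the lower bound, let $u\in X_k$. Divide $\R^N$ into the $2k$ sectors $\{l\pi/k<\arg z<(l+1)\pi/k\}$. Let $\chi$ be the continuous piecewise linear function of $\arg z$ that equals $1$ on one sector and decreases to $0$ across the two adjacent ones. Then $|\nabla\chi|\le k/(\pi|z|)$. The function $\chi u$ is locally absolutely continuous on almost every coordinate line, and
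\[
|\nabla(\chi u)|\le|\nabla u|+\frac k\pi\frac{|u|}{|z|}.
\]
By Lemma \ref{lem:angular}, the right side has $L^{q^*}$ norm at most $2\|\nabla u\|_{q^*}$. Both it and $|u|$ are invariant under $\Rot_{\pi/k}$. So the Sobolev inequality in $D^{1,q^*}(\R^N)$ gives
\[
(2k)^{-1/q^{**}}\|u\|_{q^{**}}\le\|\chi u\|_{q^{**}}\le C\|\nabla(\chi u)\|_{q^*}\le Ck^{-1/q^*}\|\nabla u\|_{q^*}.
\]
By \eqref{classical}, $\|u\|_{q^{**}}\le Ck^{-1/N}\|\Delta u\|_q$.
\end{proof}

We use the following result, stated in our notation.

\begin{theorem}[{Clapp and Salda\~na \cite[Theorem 4.1]{CS}}]\label{thm:CS}
Let $G$ be a closed subgroup of $O(N)$, and let $\phi:G\to\{\pm1\}$ be a continuous homomorphism. Suppose that every $G$-orbit either has positive dimension or is a single point. Suppose also that the stabilizer of some point is contained in $\ker\phi$. Then $E_2$ attains its minimum on the set
\[
\{u\in D^{2,q}(\R^N)\setminus\{0\}:\ A_2(u)=L_2(u),\ \ u\circ g=\phi(g)u\text{ for all }g\in G\},
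\]
and a minimizer $V$ satisfies
\begin{equation}\label{EL}
\int|\Delta V|^{q-2}\Delta V\,\Delta v=\int|V|^{q^{**}-2}Vv\qquad\text{for all }v\in D^{2,q}(\R^N).
\end{equation}
\end{theorem}

The pair $(G_k,\phi_k)$ satisfies these hypotheses. Indeed, the points with $(z,\zeta)=0$ are fixed, every other orbit contains a circle, and $(1,1,0)$ has trivial stabilizer. On the set above $E_2=2Q_2/N$, and every nonzero $k$-equivariant element of $D^{2,q}(\R^N)$ has a multiple in that set. So we obtain a solution $V_k$ of \eqref{EL} that minimizes $Q_2$ among all such elements. It remains to show that $V_k\in D^{1,p}(\R^N)$. We do this by a hole-filling argument, in which the symmetry makes the constant small.

\begin{lemma}\label{lem:decay}
There is $k_0=k_0(N,p,q)$ such that, for $k\ge k_0$, every $k$-equivariant solution $V\in D^{2,q}(\R^N)$ of \eqref{EL} belongs to $\W$.
\end{lemma}

\begin{proof}
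Let $e(R)=\int_{|x|>R}|D^2V|^q$. Fix a smooth radial function $\chi$ with $0\le\chi\le1$, equal to $0$ on $B_1$ and to $1$ outside $B_2$. Put $\chi_R=\chi(\cdot/R)$. The function
\[
h_R:=\Delta(\chi_RV)-\chi_R\Delta V=2\nabla\chi_R\cdot\nabla V+V\Delta\chi_R
\]
vanishes outside the annulus $\{R<|x|<2R\}$. Apply Lemma \ref{lem:angular} with $\omega$ the indicator function of this annulus. It gives
\begin{equation}\label{comm}
\|h_R\|_q\le Ck^{-1}e(R)^{1/q}.
\end{equation}
In particular $\|\Delta(\chi_RV)\|_q\le Ce(R)^{1/q}$. By \eqref{classical},
\begin{equation}\label{tail}
\|V\|_{L^{q^{**}}(|x|>2R)}+\|\nabla V\|_{L^{q^*}(|x|>2R)}\le Ce(R)^{1/q}.
\end{equation}
Take $v=\chi_{2R}V$ in \eqref{EL}. Using \eqref{comm} and \eqref{tail}, we get
\[
\int\chi_{2R}|\Delta V|^q\le\int\chi_{2R}|V|^{q^{**}}+\int|\Delta V|^{q-1}|h_{2R}|\le Ce(R)^{m_2}+Ck^{-1}e(R).
\]
On the other hand, by \eqref{classical} and \eqref{comm},
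\[
e(4R)\le C\|\Delta(\chi_{2R}V)\|_q^q\le C\int\chi_{2R}|\Delta V|^q+Ck^{-q}e(R).
\]
Hence there is $C_0=C_0(N,q)$ such that
\[
e(4R)\le C_0\big(k^{-1}+e(R)^{m_2-1}\big)e(R)\qquad\text{for all }R>0 .
\]

Let $\gamma=Nq/p$ and choose $k_0>4^\gamma C_0$. Suppose that $k\ge k_0$. Since $e(R)\to0$, we have $e(4R)\le4^{-\gamma}e(R)$ for all large $R$. As $e$ is nonincreasing, $e(R)=O(R^{-\gamma})$. By H\"older's inequality and \eqref{tail}, as $R\to\infty$,
\begin{align*}
\int_{2R<|x|<4R}|\nabla V|^p&\le CR^{N(1-p/q^*)}e(R)^{p/q}=O\big(R^{-Np/q^*}\big),\\
\int_{2R<|x|<4R}|V|^{p^*}&\le CR^{N(1-p^*/q^{**})}e(R)^{p^*/q}=O\big(R^{-Np^*/q^{**}}\big).
\end{align*}
Both integrands are locally integrable, because $p<q^*$. Summing over dyadic annuli gives $V\in D^{1,p}(\R^N)$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}

Take $i=2$ and $j=1$. By Corollary \ref{cor:small} and Lemma \ref{lem:growth},
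\[
\eta_{2,k}\le C\lambda^{1/\theta_2}k^{2-\sigma/\theta_2}.
\]
This tends to zero, since $\sigma/\theta_2>2q>2$ by \eqref{theta}. So \eqref{H1} holds for large $k$. For $k\ge k_0$, Lemma \ref{lem:decay} shows that $V_k\in X_k$. Then $Q_2(V_k)=s_{2,k}$, and \eqref{H2} holds.

For every large $k$, Proposition \ref{prop} now gives a weak solution $u_k\in X_k\setminus\{0\}$ with
\[
\|\nabla u_k\|_p^p<\eta_{2,k}\to0,\qquad\Phi(u_k)\ge\frac{2s_{2,k}-\eta_{2,k}}N\to+\infty .
\]
Being $k$-equivariant, $u_k$ is nonradial and changes sign.\qed

\section{Dimension three}\label{sec:three}

Now let $N=3$. The group $G_k$ is finite, so Theorem \ref{thm:CS} does not apply. We verify \eqref{H2} with rings of $2k$ bubbles of alternating signs. Let $\Gamma(x)=1/(4\pi|x|)$ and $\Sigma=\{0<\arg z<\pi/k\}$.

\begin{lemma}\label{lem:wedge}
We have $s_{i,k}\ge2ks_i$ for $i=1,2$.
\end{lemma}

\begin{proof}
By density in $D^{i,p_i}(\R^3)$ and averaging over $G_k$, it suffices to bound $Q_i(u)$ for nonzero $k$-equivariant $u\in C_c^\infty(\R^3)$. Such a function is odd with respect to the two planes bounding $\Sigma$, so it vanishes on $\partial\Sigma$.

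For $i=1$, let $v=u1_\Sigma$. For $i=2$, let $v=\Gamma*(|\Delta u|1_\Sigma)$. In the second case the functions $v\pm u$ are continuous, superharmonic in $\Sigma$, and nonnegative on $\partial\Sigma$ and outside a ball. So $v\ge|u|$ in $\Sigma$. In both cases $v\in D^{i,p_i}(\R^3)$, $A_i(u)=2kA_i(v)$ and $L_i(u)\le2kL_i(v)$. Hence $Q_i(u)\ge2kQ_i(v)\ge2ks_i$.
\end{proof}

Let $\xi_0=(e^{\ii\pi/(2k)}/\sin(\pi/(2k)),0)$ and $\xi_l=\Rot_{l\pi/k}\xi_0$. For $R>0$, the open balls $B_R(R\xi_l)$, $0\le l<2k$, are pairwise disjoint. If $v$ is radial, then
\[
\Pi_Rv=\sum_{l=0}^{2k-1}(-1)^lv(\cdot-R\xi_l)
\]
is $k$-equivariant. In the next two lemmas $k$ is fixed and $R$ is large. The constants $C$ may depend on $k$ and $\lambda$, but not on $R$.

\begin{lemma}\label{lem:a}
Under condition {\rm(a)}, $s_{2,k}=2ks_2$ and \eqref{H2} holds for $i=2$.
\end{lemma}

\begin{proof}
Put $\kappa=\min\{1,q^{**}-3\}>0$. By \cite{L}, $s_2$ is attained at a positive radial function $V$. It is a component of a positive radial classical solution of
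\[
-\Delta V=W^{1/(q-1)},\qquad-\Delta W=V^{q^{**}-1}\quad\text{in }\R^3 .
\]
By \cite[Theorem 2]{HV}, $|x|V(x)$ has a finite limit at infinity if $1/(q-1)>3$. This is the case here, because (a) implies $q<4/3$.

Let $h=-\Delta V>0$, so that $V=\Gamma*h$. Set
\[
V_R=\Gamma*(h1_{B_R}),\qquad\mu_R=\int_{B_R}h,\qquad w_R=\Pi_RV_R .
\]
By Newton's theorem, $V_R=\mu_R\Gamma$ outside $B_R$. Since $V_R\le V\le C/|x|$, it follows that $h\in L^1(\R^3)$. Newton's theorem then also gives
\[
0\le V-V_R\le C/R\ \text{ in }B_R,\qquad|\nabla V_R|\le C(1+|x|)^{-2}\ \text{ in }\R^3 .
\]
Consequently, in $B_R(R\xi_l)$,
\begin{equation}\label{inside}
|(-1)^lw_R(x)-V(x-R\xi_l)|\le C/R,\qquad|\nabla w_R(x)|\le C(1+|x-R\xi_l|)^{-2}.
\end{equation}
Outside these balls,
\begin{equation}\label{outside}
w_R(x)=\frac{\mu_R}RF\Big(\frac xR\Big),\qquad F=\Pi_1\Gamma .
\end{equation}
The signs in $F$ add up to zero, so $F=O(|x|^{-2})$ and $\nabla F=O(|x|^{-3})$ at infinity. Thus $w_R\in X_k$.

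We first estimate $Q_2(w_R)$. The Laplacians of the summands of $w_R$ have disjoint supports, so $A_2(w_R)\le2kA_2(V)$. By \eqref{inside}, convexity, and the bound $V\le C(1+|x|)^{-1}$,
\[
\frac{L_2(w_R)}{2k}\ge\int_{B_R}V^{q^{**}}-\frac CR\int_{B_R}V^{q^{**}-1}\ge L_2(V)-CR^{-\kappa}\log R .
\]
Hence
\begin{equation}\label{deficit}
Q_2(w_R)\le2ks_2+CR^{-\kappa}\log R .
\end{equation}
With Lemma \ref{lem:wedge}, this shows that $s_{2,k}=2ks_2$.

We next estimate $K(w_R)$. The function $F$ is real analytic away from its poles, so it vanishes on no open set. From \eqref{inside} and \eqref{outside},
\[
A_1(w_R)\le CR^{(3-2p)_+}\log R,\qquad J(w_R)\ge C^{-1}R^{3-r-\sigma}.
\]
By \eqref{theta}, $3-r-\sigma=\theta_1(3-2p)-3\theta_2(q-1)$. Therefore
\[
K(w_R)^{1/\theta_2}\ge C^{-1}R^{-\kappa'}(\log R)^{-\theta_1/\theta_2},\qquad\kappa'=3(q-1)+\frac{\theta_1}{\theta_2}(2p-3)_+ .
\]
Condition (a) says that $\kappa'<\kappa$. So \eqref{H2} follows from \eqref{deficit} on letting $R\to\infty$.
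\end{proof}

\begin{lemma}\label{lem:b}
Under condition {\rm(b)}, $s_{1,k}=2ks_1$ and \eqref{H2} holds for $i=1$.
\end{lemma}

\begin{proof}
Put $\kappa=(3-p)/(p-1)$. By \cite{T}, $s_1$ is attained at $U(x)=(1+|x|^{p/(p-1)})^{-(3-p)/p}$. We have $|D^nU|\le C|x|^{-\kappa-n}$ for $|x|\ge1$ and $n=0,1,2$, and $|D^2U|\le C/|x|$ for $|x|\le1$. Fix a radial $\psi\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$, and let $w_R=\Pi_R(\psi(\cdot/R)U)$. Its summands have disjoint supports.

Since $p<q^*$, we have $\kappa>3/p-1>3/q-2$, that is, $q(\kappa+2)>3$. Also $q<3$. So $w_R\in X_k$ and $A_2(w_R)\le C$. Moreover $p(\kappa+1)-3=\kappa$ and $p^*\kappa-3>\kappa$. It follows that
\[
A_1(w_R)\le2kA_1(U)+CR^{-\kappa},\qquad L_1(w_R)\ge2kL_1(U)-CR^{-\kappa}.
\]
Thus $Q_1(w_R)\le2ks_1+CR^{-\kappa}$, and $s_{1,k}=2ks_1$ by Lemma \ref{lem:wedge}.

Integrating over $B_1(R\xi_0)$ gives $J(w_R)\ge C^{-1}R^{-\sigma}$. Hence $K(w_R)^{1/\theta_1}\ge C^{-1}R^{-\sigma/\theta_1}$. Condition (b) says that $\sigma/\theta_1<\kappa$, and \eqref{H2} follows.
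\end{proof}

\subsection*{Proof of Theorem \ref{thm:three}}

Take $(i,j)=(2,1)$ in case (a) and $(i,j)=(1,2)$ in case (b). In both cases $\tau_i=1$. By Lemmas \ref{lem:a} and \ref{lem:b}, condition \eqref{H2} holds and $s_{i,k}=2ks_i$ for every $k\ge2$. Since $\sigma/\theta_i>1$,
\[
\eta_{i,k}=2s_i(NC_*\lambda)^{1/\theta_i}k^{1-\sigma/\theta_i}\to0 .
\]
So \eqref{H1} holds for large $k$. Proposition \ref{prop} gives weak solutions $u_k\in X_k\setminus\{0\}$ with $A_j(u_k)\to0$ and $\Phi(u_k)=2iks_i/3+o(1)\to+\infty$.\qed

\section{The Pohozaev identity and the sign of the parameter}\label{sec:poh}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
If $\lambda>0$, the solutions are given by Theorems \ref{thm:main} and \ref{thm:three}. For the converse we argue as in \cite[Corollary 8.3]{GMPR}, where the case $\tau=0$ is treated.

Let $\lambda\in\R$, let $u\ne0$ be a weak solution, and put $Y_i=A_i(u)-\tau_iL_i(u)$. Since $C_c^\infty(\R^N)$ is dense in $\W$, we may test the equation with $u$. This gives $Y_1+Y_2=rJ(u)$.

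On compact subsets of $\R^N\setminus\{0\}$, the right side of \eqref{eq} is bounded by a multiple of $1+|u|^{q^{**}-1}$. Hence \cite[Theorem 1.3 and Proposition 8.2]{GMPR} apply; these results require only $1<q<N/2$ and $1<p<q^*$. They give the Pohozaev identity
\[
\frac{N-p}pY_1+\frac{N-2q}qY_2=(N-\sigma)J(u).
\]
The two equations are independent because $p\ne q^*$. By \eqref{theta}, their solution is $Y_i=p_i\theta_iJ(u)$. So $\lambda$ has the sign of $Y_1$.

If $\tau=0$, then $Y_1=A_1(u)>0$. If $\tau=1$ and $A_1(u)<s_1$, then $L_1(u)\le s_1(A_1(u)/s_1)^{m_1}<A_1(u)$, and again $Y_1>0$. In both cases $\lambda>0$.
\end{proof}

\end{document}
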